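\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\AT}{\mathcal{A}_{\T}}
\newcommand{\pole}{\bot\!\!\!\bot}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\not\mathrel{\varepsilon}}
\newcommand{\ent}{^{\mathrm{int}}}
\newcommand{\run}{\rightsquigarrow}
\newcommand{\dai}{\mathsf{d}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tick}{\mathrm{tick}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ZFe}{ZF$_\varepsilon$}
\newcommand{\cqfd}{\hfill\textsc{q.e.d.}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Realizability algebras:\\ well ordering $\RR$ costs exactly the Turing jump}
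\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A proof yields a program as soon as each axiom it uses has one. Classical realizability supplies such programs for ZF and for dependent choice \cite{K2}. For stronger axioms, the algebra of programs has to be enlarged. We determine by how much, in a natural family of algebras.

Our starting point is Krivine's theorem \cite{K1} that one can realize a well ordering of $\RR$, and a non-principal ultrafilter on $\NN$. His algebra is a generic extension, whose terms carry $2^{\aleph_0}$ forcing conditions. In \cite{K4}, building on \cite{BBC,Str}, he replaces forcing by bar recursion, in an algebra where every infinite sequence of terms is represented by a term. This gives the well ordering of $\RR$, the continuum hypothesis and the true formulas of analysis. In \cite{K5}, he reaches the full axiom of choice and the axioms obtainable by forcing, by means of a parallel instruction and a generic extension; that method does not give $V=L$. Some large cardinal axioms are treated in \cite{FGM}. In the opposite direction, $\RR$ is not well orderable in the model of the countable algebra of threads \cite{K2}.

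With a ``parallel or'' the question degenerates: the model is then a forcing model, and may just be the ground model (see \cite{Str}). All our algebras are sequential.

To each Turing ideal $\T$ we attach an algebra $\AT$, which is countable when $\T$ is. Its terms are programs with an oracle from $\T$. Its quasi-proofs, which are the only terms extracted from proofs, use no oracle. We show:

i)~If $\T$ is closed under the Turing jump, the sentences of set theory realized in $\AT$ are exactly those true in the ground model. The realizer is computed from the sentence, and the ground model need only satisfy ZF (theorem~\ref{true}).

ii)~If $\T$ is countable and not closed under the jump, the ultrafilter axiom is not realized in $\AT$; a fortiori, neither is the well ordering of $\RR$ (theorem~\ref{noultra}).

Thus \emph{one countable sequential algebra}, given by the arithmetical sets, realizes the full axiom of choice, the generalized continuum hypothesis, $V=L$, the existence of a measurable cardinal or the axiom of determinacy, whenever the axiom holds in the ground model. The last two are raised as open problems in \cite{K1}. No forcing is used, and no choice, not even dependent choice. No smaller ideal realizes even the weaker of the two axioms of \cite{K1}.

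Several ingredients are borrowed. Dialogues between partial functions come from van Oosten \cite{vO}, and the value which ends a dialogue from \cite{CCF,Gir}; Streicher \cite{Str} points out that such sequential algorithms give realizability algebras. The structure $\M^*$ below plays the part of Krivine's inner model $\M_{\mathcal D}$ \cite{K3}, and the plan of proving that it exhausts the realizability model is the one he follows for reals in \cite{K4}. The loop of lemma~\ref{learn} is a simple case of the learning procedures of \cite{BBC,Ber,AB}. The main new step is theorem~\ref{sep}. Bar recursion needs a sequence of realizers, chosen in the ground model, and a countable algebra does not contain such sequences. We replace it by a recursively enumerable set of finite dialogues.

{\small\textbf{Remark.} Let us state the limits of these results. The pole is fixed, whereas \cite{K1} starts from an arbitrary one. We realize formulas of ZF, where equality is extensional, and we do not well order the individuals for Leibniz equality. Our quasi-proofs use finitely many programs besides the elementary combinators; we do not know whether these combinators alone would do in some countable algebra.}

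\section*{Realizability algebras}

Everything takes place in a model $\M$ of ZF, the \emph{ground model}. A \emph{Turing ideal} is a non-empty set $\T\subseteq\mathcal P(\NN)$ which contains every set recursive in finitely many of its members. It is \emph{closed under the jump} if it contains every set recursively enumerable in one of its members. We fix a Turing ideal $\T$, and identify finite sequences of integers with their codes.

\subsection*{Algorithms}

Let $\bullet$ be a new symbol. We denote by $\Lambda$ the set of partial functions from $\NN$ to $\NN\cup\{\bullet\}$ which are partial recursive in some member of $\T$.

An \emph{algorithm} is a deterministic Turing machine which can query finitely many oracles taken in $\Lambda$. If the value asked for is an integer, the computation goes on. If it is undefined, the computation \emph{hangs}. If it is $\bullet$, the whole computation stops and \emph{succeeds}; there is no other way to succeed.

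An algorithm with an integer input and output defines an element of $\Lambda$, whose value is $\bullet$ in case of success. When an oracle is defined in this way, we treat the queries to it as subroutine calls. Two facts will be used constantly. A successful computation depends on finitely many values of its oracles. A computation with given oracles can be simulated recursively in some member of $\T$.

\subsection*{The algebra $\AT$}

The set of terms is $\Lambda$, and the set of stacks is $\Pi=\Lambda$. The stack $\xi\cdot\pi$ is defined by
\[(\xi\cdot\pi)(2n)=\xi(n),\qquad(\xi\cdot\pi)(2n+1)=\pi(n).\]
Every stack has this form, in a unique way. A process $\xi\star\pi$ is a pair, which is executed as the following \emph{dialogue}. Let $p$ be the sequence of answers obtained so far; we call it the \emph{position}, and it is initially empty. Query $n=\xi(p)$, then $a=\pi(n)$, and start again at the position $pa$. The pole $\pole$ is the set of processes whose dialogue succeeds.

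\begin{lemma}\label{abs}
Let $P$ be an algorithm with oracles $\vec f,\pi$. There is a term $\xi$, defined by an algorithm with oracles $\vec f$, such that for every $\pi$, we have $\xi\star\pi\in\pole$ if and only if $P$ succeeds.
\end{lemma}
To compute $\xi(a_0\ldots a_{j-1})$, simulate $P$, giving the answers $a_0,\ldots,a_{j-1}$ to its first $j$ queries to $\pi$, and output its next query to $\pi$. The dialogue $\xi\star\pi$ then reproduces the computation of $P$.\cqfd

\textbf{Notation.} We write $\xi\star\pi\run P$ to define $\xi$ by this lemma.

The application, the continuations and the elementary combinators are defined by:
\[\begin{array}{ll}
(\xi)\eta\star\pi\run\xi\star\eta\cdot\pi &
\mathsf k_\pi\star\xi\cdot\varpi\run\xi\star\pi\\
\mathsf{cc}\star\xi\cdot\pi\run\xi\star\mathsf k_\pi\cdot\pi &
\mathsf I\star\xi\cdot\pi\run\xi\star\pi\\
\mathsf K\star\xi\cdot\eta\cdot\pi\run\xi\star\pi &
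\mathsf E\star\xi\cdot\eta\cdot\pi\run(\xi)\eta\star\pi\\
\mathsf W\star\xi\cdot\eta\cdot\pi\run\xi\star\eta\cdot\eta\cdot\pi &
\mathsf C\star\xi\cdot\eta\cdot\zeta\cdot\pi\run\xi\star\zeta\cdot\eta\cdot\pi\\
\mathsf B\star\xi\cdot\eta\cdot\zeta\cdot\pi\run(\xi)(\eta)\zeta\star\pi.
\end{array}\]
These are the execution rules of \cite{K1}, so we have a realizability algebra $\AT$. We translate $\lambda$-terms into combinators as in \cite{K1}.

A term is \emph{pure} if it never takes the value $\bullet$. A \emph{quasi-proof} is a pure term which is partial recursive. Both classes contain the elementary combinators and are closed under application. A rule $\xi\star\pi\run P$, where $P$ has no oracle other than $\pi$, defines a quasi-proof.

We denote by $\Omega$ the empty function, and by $\dai$ and $\nu_n$ the constant functions with values $\bullet$ and $n$. We have $\dai\star\pi\in\pole$ for every $\pi$. If $\xi$ is pure, then $\xi\star\Omega\notin\pole$.

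\subsection*{Realizability}

We recall the realizability model $\N$ of \cite{K2}. Formulas are built with $\to,\forall$ from $\top$, $\bot$, $x\neps y$, $x\notin y$ and $x\subseteq y$. Any function defined in $\M$, for instance the transitive closure $\Cl$, can be used as a function symbol. The \emph{formulas of ZF} are those whose only non-logical symbols are $\notin,\subseteq$; their equality $x\simeq y$ is double inclusion. We write:
\begin{gather*}
\exists x\{\vec F\}\equiv\forall x(\vec F\to\bot)\to\bot,\\
(\forall x\eps a)F\equiv\forall x(\neg F\to x\neps a),\qquad
(\exists x\eps a)F\equiv\neg\forall x(F\to x\neps a).
\end{gather*}
A closed formula $F$ with parameters in $\M$ has a falsity value $\|F\|\subseteq\Pi$, and $\xi\Vdash F$ means that $\xi\star\pi\in\pole$ for all $\pi\in\|F\|$. The clauses are:
\begin{gather*}
\|\top\|=\emptyset,\qquad\|\bot\|=\Pi,\qquad\|a\neps b\|=\{\pi;\ (a,\pi)\in b\},\\
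\|A\to B\|=\{\xi\cdot\pi;\ \xi\Vdash A,\ \pi\in\|B\|\},\qquad\|\forall x\,A\|=\textstyle\bigcup_a\|A[a/x]\|,\\
\|a\subseteq b\|=\|\forall z(z\notin b\to z\neps a)\|,\qquad
\|a\notin b\|=\|\forall z(a\subseteq z,z\subseteq a\to z\neps b)\|,
\end{gather*}
the last two being a recursion on ranks. We shall add some atomic formulas, by defining their falsity values in $\M$. One of them is $a\ne b$, with value $\Pi$ if $a=b$ and $\emptyset$ otherwise; it is equivalent to the negation of Leibniz equality.

A formula is \emph{realized} if some quasi-proof realizes it. No pure term realizes $\bot$.

\begin{theorem}[Krivine \cite{K2}, section 4]\label{zf}\ \\
i)~From a classical proof of $A_1,\ldots,A_k\vdash A$, one computes a combination $t$ of elementary combinators and variables, such that $t[\xi_1,\ldots,\xi_k]\Vdash A$ whenever $\xi_i\Vdash A_i$ for all $i$.\\
ii)~The axioms of the theory \ZFe, which proves those of ZF, are realized by combinations of elementary combinators which do not depend on the algebra. They include, for all formulas $F$:
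\begin{itemize}
\item extensionality: $x\in y\leftrightarrow(\exists z\eps y)\,x\simeq z$ and $x\subseteq y\leftrightarrow(\forall z\eps x)\,z\in y$;
\item $\varepsilon$-induction: $\forall x((\forall y\eps x)F(y)\to F(x))\to\forall x\,F(x)$;
\item comprehension: $\exists b\,\forall x(x\eps b\leftrightarrow x\eps a\land F(x))$;
\item collection: $\exists b(\forall x\eps a)(\exists y\,F(x,y)\to(\exists y\eps b)F(x,y))$.
\end{itemize}
\end{theorem}

{\small\textbf{Remark.} This theorem needs no choice in $\M$ (see \cite{Mat}), and it allows new atomic formulas, since only the definability of falsity values is used. For comprehension, one takes $b=\{(x,\xi\cdot\pi);\ (x,\pi)\in a,\ \xi\Vdash F(x)\}$. For collection, one takes $b=V_\alpha\times\Pi$, with $\alpha$ so large that, for $x\in\Cl(a)$, a term which realizes some $F(x,y)$ realizes one with $y\in V_\alpha$.}

To \emph{reason in $\N$} means to reason classically from realized formulas. By theorem~\ref{zf}(i), the conclusion is then realized.

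The next property, also satisfied by the algebra of \cite{K4}, says that there is no parallel or. It implies that $\N$ is not a forcing model (see \cite{Str}, section 3).

\begin{proposition}
If $\xi\Vdash\bot,\top\to\bot$ and $\xi\Vdash\top,\bot\to\bot$, then $\xi\Vdash\top,\top\to\bot$.
\end{proposition}
The dialogues $\xi\star\dai\cdot\Omega\cdot\pi$ and $\xi\star\Omega\cdot\dai\cdot\pi$ both succeed. They coincide until the first query to one of the two arguments, and such a query would make one of them hang. So there is none, and the two arguments can be replaced by any terms.\cqfd

\subsection*{Integers}

We put $\widetilde\NN=\{(n,\nu_n\cdot\pi);\ n\in\NN,\ \pi\in\Pi\}$ and
\[\|\forall n\ent F(n)\|=\{\nu_n\cdot\pi;\ n\in\NN,\ \pi\in\|F(n)\|\}.\]
This is the construction of \cite{K5}, section 2, with $\nu_n$ in place of the Church numeral. As there, $\forall n\ent$ is equivalent to $(\forall n\eps\widetilde\NN)$. An algorithm can read $n$ from $\nu_n$, and can simulate $\nu_m$ for any $m$ it has computed. Therefore, in $\N$, the set $\widetilde\NN$ contains $0$ and is closed under recursive functions. Induction, for all formulas, is realized by the term which sends the stack $\xi\cdot\eta\cdot\nu_n\cdot\pi$ to $(\xi)^n\eta\star\pi$. Hence $\widetilde\NN$ is isomorphic in $\N$ to the ordinal $\omega$, and we identify them.

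\section*{Clocks}

We first represent the truth of $\M$ inside $\N$. In this section, $\T$ is arbitrary.

For $N\le\infty$, the \emph{clock} $c_N$ is the stack such that $c_N(k)=0$ if $k<N$, and $c_N(k)=\bullet$ otherwise. For each formula $\varphi(\vec x)$ about $\M$, we introduce an atomic formula $[\varphi(\vec x)]$ by setting:
\[\|[\varphi(\vec a)]\|=\begin{cases}
\{c_N;\ N<\infty\}&\text{if }\M\models\varphi(\vec a),\\
\{c_N;\ N\le\infty\}&\text{otherwise.}\end{cases}\]
Inside brackets, $\in$, $\subseteq$ and $=$ always have their meaning in $\M$.

Let $R$ be an algorithm divided into \emph{rounds} $R_0,R_1,\ldots$ We define the term $\tick(R)$ by:
\[\tick(R)\star\pi\ \run\ \text{for }k=0,1,\ldots\text{, query }\pi(k)\text{, then execute }R_k.\]

\begin{lemma}\label{clock}\ \\
i)~If $\xi\star u_1\cdot\ldots\cdot u_j\cdot c_N\in\pole$ for all finite $N$, the dialogue $\xi\star u_1\cdot\ldots\cdot u_j\cdot c_\infty$ does not hang.\\
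ii)~Suppose that each round of $R$ either ends or succeeds, and that some round succeeds if $\varphi$ is false. Then $\tick(R)\Vdash[\varphi]$.
\end{lemma}
i)~Otherwise it hangs after finitely many queries, so it also hangs with $c_N$ for large $N$.\\
ii)~With $c_N$, $N$ finite, success occurs at the latest at the query $c_N(N)$. The stack $c_\infty$ has to be considered only when $\varphi$ is false.\cqfd

In particular, if all rounds are empty, we get a quasi-proof $\tau$ which realizes every true $[\varphi]$.

\begin{lemma}\label{los}
The universal closures of the following formulas are realized:\\
i)~$[\varphi_1],\ldots,[\varphi_k]\to[\psi]$, provided that $\M\models\forall\vec x(\varphi_1,\ldots,\varphi_k\to\psi)$;\\
ii)~$\neg[\bot]$;\\
iii)~$\neg[\varphi]\to[\neg\varphi]$;\\
iv)~$[\forall y\,\varphi]\leftrightarrow\forall y[\varphi]$;\\
v)~$y\eps x\to[y\in\Cl(x)]$.\\
The realizers do not depend on the formulas in brackets.
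\end{lemma}
i)~On the stack $\xi_1\cdot\ldots\cdot\xi_k\cdot\pi$, run $\tick(R)\star\pi$, where each round advances each dialogue $\xi_i\star c_\infty$ by one step. If $\xi_i\Vdash[\varphi_i]$ for all $i$, no round hangs. If $\psi$ is false, so is some $\varphi_i$, and $\xi_i\star c_\infty$ succeeds.

ii)~On the stack $\xi\cdot\pi$, run $\xi\star c_\infty$.

iii)~On the stack $\xi\cdot\pi$, run $\xi\star\tick(R)\cdot\pi$, where $R_k$ is the query $\pi(k)$. Indeed, a stack $\pi\in\|[\neg\varphi]\|$ is a clock, which is finite if $\varphi$ is false. Hence $\tick(R)\Vdash[\varphi]$.

iv)~The two sides have the same falsity value.

v)~If $\|y\neps x\|\ne\emptyset$, then $y\in\Cl(x)$. Thus $\lambda f(f)\tau\Vdash\neg[y\in\Cl(x)]\to y\neps x$.\cqfd

From (i) and (iii), we get $[\varphi\to\psi]\leftrightarrow([\varphi]\to[\psi])$. So, in $\N$, the brackets commute with all connectives and quantifiers. We denote by $\M^*$ the structure formed by all individuals, with membership $[x\in y]$ and equality $[x=y]$. It satisfies $\varphi(\vec x)$ exactly when $[\varphi(\vec x)]$ holds. In particular, it satisfies every sentence true in $\M$.

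\section*{The separation scheme}

We say that a formula $A(y)$ is \emph{invariant} if it respects the equality of $\M^*$. This is expressed by
\[\Inv[A]\equiv\forall y\forall y'(A(y),\neg A(y')\to[y\ne y']).\]
The aim of this section is to show that $\M^*$ satisfies separation for all invariant formulas of $\N$.

\begin{theorem}[Separation]\label{sep}
There is a quasi-proof $\Theta$ such that, if $\T$ is closed under the jump, then for every formula $A(y)$ with parameters and every set $X$:
\[\Theta\Vdash\Inv[A]\to\exists z\{\forall y(A(y)\to[y\in X\to y\in z]),\ \forall y(\neg A(y)\to[y\notin z])\}.\]
\end{theorem}

\subsection*{Learning a set of integers}

Let $H$ be an arbitrary subset of $\NN$. A \emph{guide for $H$} is a term $g\in\Lambda$ such that:
\begin{itemize}
\item $n\mapsto g(2n)$ is the characteristic function of a set $S\subseteq H$;
\item $g(2n+1)=\bullet$ for every $n\in H\setminus S$.
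\end{itemize}
The query $g(2n+1)$ is called the \emph{alarm at $n$}. Thus a guide decides some subset of $H$, and grants success to whoever finds an element of $H$ that it has missed.

Given an algorithm $P$ with oracles $\vec f,g$, we define an algorithm $P^\sharp$ with oracles $\vec f$. It keeps a finite set $S$, which is initially empty. A \emph{stage} consists in running $P$ from the start, answering each query $g(2n)$ according to $S$. When $P$ raises an alarm at $n$, this run is abandoned, $n$ is added to $S$, and a new stage begins.

\begin{lemma}\label{learn}
Suppose that $\T$ is closed under the jump, and fix $\vec f$ in $\Lambda$. If $P$ succeeds with every guide for $H$, then $P^\sharp$ succeeds.
\end{lemma}
For $S\in\T$, $S\subseteq H$, let $g_S$ be the guide which decides $S$, with $g_S(2n+1)=\bullet$ if $n\notin S$, and $g_S(2n+1)$ undefined if $n\in S$.

Consider a stage with a finite set $S\subseteq H$. Since $P$ succeeds with $g_S$, either this stage succeeds through $\vec f$, or it raises an alarm at some $n\notin S$. In the second case, $n\in H$. For otherwise, $g_S$ would remain a guide after being made undefined at $2n+1$, and $P$ would hang with this guide.

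So, if $P^\sharp$ does not succeed, there are infinitely many stages, with sets $S_0\subsetneq S_1\subsetneq\cdots$ contained in $H$. Their union $S$ is recursively enumerable in a member of $\T$. Therefore $S\in\T$, and $g_S$ is a guide.

The computation of $P$ with $g_S$ succeeds after finitely many queries. For large $i$, the sets $S_i$ and $S$ agree on all the integers involved, and stage $i$ reproduces this computation. Then stage $i$ either succeeds through $\vec f$, or adds to $S_i$ an integer which is not in $S$. Both are impossible.\cqfd

{\small\textbf{Remark.} This is our only use of closure under the jump. The guide $g_S$ serves to prove termination, and the program never calls it.}

\subsection*{Proof of theorem~\ref{sep}}

Let $G_1(z),G_2(z)$ be the two formulas between braces. We are given $\pi\in\Pi$ and
\[\iota\Vdash\Inv[A],\qquad\eta\Vdash\forall z(G_1(z),G_2(z)\to\bot).\]
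We need an algorithm with oracles $\iota,\eta,\pi$, independent of $A$ and $X$, which succeeds.

\subsubsection*{Matches}

Let $U_1$ be the set of terms which realize $A(y)$ for some $y$, and $U_2$ the set of those which realize $\neg A(y)$ for some $y$. Both contain $\dai$. For $u_1\in U_1$ and $u_2\in U_2$, the \emph{match} $(u_1,u_2)$ is the dialogue $\iota\star u_1\cdot u_2\cdot c_\infty$. By lemma~\ref{clock}(i) and the hypothesis on $\iota$:

$(*)$\quad No match hangs. If $u_1\Vdash A(y)$ and $u_2\Vdash\neg A(y)$ for the same $y$, the match $(u_1,u_2)$ succeeds.

Let $H$ be the set of positions reached in some match. It contains the empty position and is closed under prefixes. If $p\in H$, then $\iota(p)$ is defined. Unless it is $\bullet$, it is a query addressed to argument $1$, to argument $2$ or to the clock. In the last case, $p0\in H$.

Let $p=a_0\ldots a_{j-1}\in H$ and $i\in\{1,2\}$. We say that $u\in U_i$ \emph{follows} $p$ if $u(n)=a_l$ whenever $l<j$ and $\iota(a_0\ldots a_{l-1})$ asks argument $i$ for its value at $n$.

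\begin{lemma}\label{swap}
Suppose that $u\in U_i$ follows $p\in H$, and that $\iota(p)$ asks argument $i$ for its value at $n$. Then $u(n)$ is defined, and if it is an integer $a$, we have $pa\in H$.
\end{lemma}
Take a match which reaches $p$, and replace its argument $i$ by $u$. The new match also reaches $p$, and it does not hang, by $(*)$.\cqfd

\subsubsection*{Checking a realizer}

For $i=1,2$, we define an algorithm $R^i(u)$, with oracles $\iota,g,u$, and with one round for each finite sequence $p$. We write ``$q\in S$'' for the test $g(2q)=1$. To \emph{require} $q$ is to make this test and, if it fails, to raise the alarm at $q$. Round $p$ is as follows.
\begin{enumerate}
\item Require the empty position.
\item If $p\notin S$, end the round. Otherwise, query $\iota(p)$.
\item If $\iota(p)$ is addressed to the clock, require $p0$.
\item If $\iota(p)$ asks argument $i$ for its value at $n$, test whether $u$ follows $p$, taking the prefixes of $p$ in increasing order and stopping at the first disagreement. If $u$ follows $p$, query $a=u(n)$ and require $pa$.
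\end{enumerate}

Now let $g$ be a guide for $H$, which decides $S\subseteq H$, and let $u\in U_i$. By lemma~\ref{swap}, applied to $p$ and its prefixes, every query to $u$ is answered, and every required position is in $H$. Hence \emph{each round of $R^i(u)$ either ends or succeeds}, and it succeeds whenever it requires a position outside $S$.

We say that $u\in U_i$ is \emph{$i$-good} if no round of $R^i(u)$ succeeds.

\begin{lemma}\label{good}
There is no $y$ such that $A(y)$ has a $1$-good realizer and $\neg A(y)$ has a $2$-good realizer.
\end{lemma}
Let $u_1$ be $1$-good and $u_2$ be $2$-good. We show that their match goes on forever, through positions of $S$.

The empty position is in $S$, by step~1. Suppose that the match reaches $p\in S$; then $u_1$ and $u_2$ follow $p$. By step~2 of round $p$, we have $\iota(p)\ne\bullet$. If this query is addressed to the clock, the next position is in $S$, by step~3. If it is addressed to argument $i$, step~4 of $R^i(u_i)$ shows that the answer is an integer, and that the next position is in $S$.

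So the match does not succeed, and we conclude by $(*)$.\cqfd

\subsubsection*{The program}

We define two terms $\alpha_1^g,\alpha_2^g$, by algorithms with oracles $\iota,g$:
\[\alpha_i^g\star u\cdot\rho\ \run\ \tick(R^i(u))\star\rho.\]
Let $g$ be a guide for $H$, and put $z=\{y\in X;\ A(y)\text{ has a $1$-good realizer}\}$.

We have $\alpha^g_1\Vdash G_1(z)$. Indeed, let $u\Vdash A(y)$. If $y\in X\to y\in z$ is false, then $u$ is not $1$-good, so some round of $R^1(u)$ succeeds; lemma~\ref{clock}(ii) applies.

We have $\alpha^g_2\Vdash G_2(z)$. Indeed, let $u\Vdash\neg A(y)$. If $y\in z$, then $u$ is not $2$-good, by lemma~\ref{good}; lemma~\ref{clock}(ii) applies again.

Let $P$ be the dialogue $\eta\star\alpha_1^g\cdot\alpha_2^g\cdot\pi$, considered as an algorithm with oracles $\iota,\eta,\pi,g$. By the hypothesis on $\eta$, it succeeds with every guide for $H$. By lemma~\ref{learn}, $P^\sharp$ succeeds. We can therefore set $\Theta\star\iota\cdot\eta\cdot\pi\run P^\sharp$.\cqfd

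{\small\textbf{Remark.} The behaviour of $\Theta$ is easy to describe. It keeps a finite table of dialogues which are known to be possible. Each time $\eta$ presents a realizer of $A(y)$ or $\neg A(y)$, the program plays this realizer against the table. When it sees a new answer, it records it and restarts $\eta$.}

\section*{Conservation of sets}

We now show that, if $\T$ is closed under the jump, the extensional structure of $\N$ is isomorphic to $\M^*$.

We define two function symbols in $\M$. The first is $s(x)=(x\cup\{x\})\times\Pi$. The second is $r(x,y)$, which is $y$ if $y\in x$, and $x$ otherwise. Then $\mathsf I\Vdash r(x,y)\eps s(x)$, and $[y\in x]\to[y=r(x,y)]$ is realized, by lemma~\ref{los}(i).

We define an atomic formula $a\approx x$ (read ``$a$ represents $x$''), whose falsity value is that of
\[(\forall b\eps a)\exists y\{[y\in x],\ b\approx r(x,y)\}\ \land\ \forall y\bigl([y\in x]\to(\exists b\eps a)\,b\approx r(x,y)\bigr).\]
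This value depends only on the sets $\|b\approx y'\|$ with $b\in\Cl(a)$ and $y'\in x\cup\{x\}$. So this is a legitimate recursion on the pair $(a,x)$.

\begin{lemma}\label{iso}
The following hold in $\N$.\\
i)~The formula $a\approx x$ is invariant in $x$, and is equivalent to
\[(\forall b\eps a)\exists y\{[y\in x],\ b\approx y\}\ \land\ \forall y\bigl([y\in x]\to(\exists b\eps a)\,b\approx y\bigr).\]
ii)~If $a\approx x$ and $b\approx y$, then $a\simeq b\leftrightarrow[x=y]$, \ $a\in b\leftrightarrow[x\in y]$ \ and \ $a\subseteq b\leftrightarrow[x\subseteq y]$.
\end{lemma}
i)~Proof by $\varepsilon$-induction on $a$. If $b\eps a$ and $[y\in x]$, the induction hypothesis gives $b\approx r(x,y)\leftrightarrow b\approx y$, hence the equivalence. The displayed formula involves $x$ only through $[y\in x]$, so it is invariant.

ii)~We prove the first equivalence by $\varepsilon$-induction on $a$, for all $b,x,y$. By extensionality, $a\simeq b$ means that each $c\eps a$ is $\simeq$ to some $d\eps b$, and conversely. By (i), the $\varepsilon$-elements of $a$ and $b$ represent precisely the elements of $x$ and $y$ in $\M^*$. If $c\eps a$, $c\approx u$ and $d\approx v$, the induction hypothesis gives $c\simeq d\leftrightarrow[u=v]$. Thus $a\simeq b$ if and only if $x$ and $y$ have the same elements in $\M^*$, that is $[x=y]$.

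Now $a\in b$ means $(\exists d\eps b)\,a\simeq d$, which is therefore equivalent to $\exists v\{[v\in y],[x=v]\}$, that is $[x\in y]$. Finally, $a\subseteq b$ means $(\forall c\eps a)\,c\in b$, which is equivalent to $\forall u([u\in x]\to[u\in y])$.\cqfd

\begin{lemma}\label{onto}
If $\T$ is closed under the jump, the formulas $\forall a\exists x(a\approx x)$ and $\forall x\exists a(a\approx x)$ are realized.
\end{lemma}
We reason in $\N$.

$\bullet$~The first formula is proved by $\varepsilon$-induction on $a$. By the induction hypothesis and collection, there is $c$ such that each $b\eps a$ represents some $y\eps c$. By lemma~\ref{los}(v), such a $y$ satisfies $[y\in\Cl(c)]$. The formula $A(y)\equiv(\exists b\eps a)\,b\approx y$ is invariant. Theorem~\ref{sep}, with $X=\Cl(c)$, gives $z$ such that
\[A(y),[y\in X]\to[y\in z]\qquad\text{and}\qquad[y\in z]\to A(y)\]
for all $y$. By lemma~\ref{iso}(i), we have $a\approx z$.

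$\bullet$~For the second, let $A(x)$ be the invariant formula $\neg\exists a(a\approx x)$, and suppose $A(x_0)$. Let $z$ be given by theorem~\ref{sep}, with $X=\Cl(\{x_0\})$. In $\M^*$, the set $X$ is transitive and $z\cap X$ contains $x_0$. Since $\M^*$ satisfies foundation, $z\cap X$ has an $\in$-minimal element $x$ in $\M^*$. Then $A(x)$ holds, but every $y$ such that $[y\in x]$ is represented.

By collection, there is $c$ such that each represented $y'\eps s(x)$ is represented by some $b\eps c$. If $[y\in x]$, we apply this to $y'=r(x,y)$; by invariance, $y$ is represented by some $b\eps c$. By comprehension, there is $a$ whose $\varepsilon$-elements are the $b\eps c$ such that $\exists y\{[y\in x],\ b\approx y\}$. Then $a\approx x$, which is a contradiction.\cqfd

\begin{theorem}[Conservation of sets]\label{true}
From each sentence $F$ of the language of ZF, one can compute a quasi-proof $\theta_F$ with the following property. For every model $\M$ of ZF and every Turing ideal $\T$ of $\M$ closed under the jump:
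\[\M\models F\quad\Longleftrightarrow\quad\theta_F\Vdash F\text{ in }\AT\quad\Longleftrightarrow\quad F\text{ is realized in }\AT.\]
\end{theorem}
For each formula $F(\vec x)$ of ZF, we have in $\N$:
\[a_1\approx x_1,\ldots,a_k\approx x_k\to\bigl(F(\vec a)\leftrightarrow[F(\vec x)]\bigr).\]
This is shown by induction on $F$, using lemma~\ref{iso}(ii) for atomic formulas, lemma~\ref{los} for connectives, and lemmas~\ref{los} and~\ref{onto} for quantifiers.

For a sentence $F$, we thus obtain a proof of $[F]\to F$, which is computable from $F$. Its hypotheses are of four kinds: axioms of \ZFe; instances of theorem~\ref{sep}; instances of lemma~\ref{los}, where (i) is applied only to theorems of ZF; the defining properties of $\approx,r,s$. Their realizers depend neither on $\M$ nor on $\T$. Theorem~\ref{zf}(i) gives a quasi-proof $t_F\Vdash[F]\to F$, and we set $\theta_F=(t_F)\tau$.

If $F$ is true, then $\tau\Vdash[F]$, so $\theta_F\Vdash F$. If $F$ is false, then $\theta_{\neg F}\Vdash\neg F$. In this case no quasi-proof realizes $F$, since none realizes $\bot$.\cqfd

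\section*{The ultrafilter axiom on $\NN$}

Let AU be the sentence ``there is a non-principal ultrafilter on $\omega$''. In this section, we prove that the hypothesis on $\T$ cannot be weakened.

\begin{theorem}\label{noultra}
Let $\T$ be countable and not closed under the jump. Then $\neg$AU is realized in $\AT$ by a pure term, and therefore AU is not realized. If $\T$ does not contain the halting set, $\neg$AU is realized by a quasi-proof.
\end{theorem}

We fix a set $Q\notin\T$ which is recursively enumerable in a member of $\T$; we take the halting set if it is not in $\T$. Let $\mathcal C=\{Z;\ Q\subseteq Z\subseteq\NN\}$. Since $Q$ is coinfinite, $\mathcal C$ is homeomorphic to the Cantor space.

\subsection*{Parity functions}

We introduce an atomic formula $\Out(n,Z)$, with falsity value $\Pi$ if $n\in Z$, and $\emptyset$ otherwise. We put
\[\Ag(m,Z,Z')\equiv\forall n\ent(n\ne m,\Out(n,Z)\to\Out(n,Z')).\]
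For a formula $\Phi(Z)$ with parameters, let $\Par[\Phi]$ be the formula
\begin{multline*}
\forall Z\forall Z'\forall m\ent\bigl(\Phi(Z),\ \Phi(Z'),\ \neg\Out(m,Z),\ \Out(m,Z'),\\
\Ag(m,Z,Z'),\ \Ag(m,Z',Z)\to\bot\bigr).
\end{multline*}
In $\N$, each individual $Z$ defines a set of integers $o_Z=\{n\in\omega;\ \Out(n,Z)\}$. The formula $\Par[\Phi]$ says that $\Phi(Z)$ and $\Phi(Z')$ cannot both hold, when $o_{Z'}$ is $o_Z$ with one integer added.

For $N\le\infty$, we define the term $e_m^N$ as follows. On the stack $\nu\cdot x\cdot y\cdot\pi$, it reads $n=\nu(0)$. If $n=m$, it runs $x\star\pi$. If $n\ne m$ and $n<N$, it runs $y\star\pi$. In the remaining case, it succeeds by a query to $\dai$. Two properties are immediate from this definition:

a)~If $Z$ and $Z'$ agree below $N$, except perhaps at $m$, then $e_m^N\Vdash\Ag(m,Z,Z')$.

b)~For each position $p$, we have $e^N_m(p)=e_m^\infty(p)$ for all large $N$. The term $e_m^\infty$ is a quasi-proof, uniformly in $m$.

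Given $\gamma,t,\pi$, we write $D_m(x,e)$ for the dialogue
\[\gamma\star\nu_m\cdot t\cdot t\cdot\mathsf I\cdot x\cdot e\cdot e\cdot\pi.\]
We define a term $\kappa$. On the stack $\gamma\cdot t\cdot\pi$, it enumerates $Q$. For each $m\in Q$ in turn, it runs $D_m(x,e_m^\infty)$ until the first query to $x$, and then goes on to the next $m$. This term is pure, and it is a quasi-proof if $Q$ is recursively enumerable.

\begin{lemma}\label{parity}
Let $\Phi(Z)$ be a formula with parameters. For $t\in\Lambda$, put $\mathcal Z_t=\{Z\in\mathcal C;\ t\Vdash\Phi(Z)\}$. Let $Z_0\in\mathcal C$ belong to none of the sets $\mathcal Z_t$ which are nowhere dense in $\mathcal C$. Then $\kappa\Vdash\Par[\Phi],\Phi(Z_0)\to\bot$.
\end{lemma}
Let $\gamma\Vdash\Par[\Phi]$, $t\Vdash\Phi(Z_0)$ and $\pi\in\Pi$. If $m\in Z$, then $\mathsf I\Vdash\neg\Out(m,Z)$. Taking $Z'=Z$ in $\Par[\Phi]$ and using (a), we get:

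$(**)$\quad If $Z\in\mathcal Z_t$ and $m\in Z$, then $D_m(\dai,e_m^\infty)$ succeeds.

Let $Y$ be the set of integers $m$ such that $D_m(x,e_m^\infty)$ succeeds without any query to $x$. It is recursively enumerable in a member of $\T$. We show that $Y$ contains every sufficiently large $m\notin Q$.

Since $Z_0\in\mathcal Z_t$, the set $\mathcal Z_t$ is dense in a non-empty open subset $\mathcal O$ of $\mathcal C$. We may suppose that $\mathcal O$ is defined by fixing the trace of $Z$ below some integer $N_0$. Let $m\ge N_0$, $m\notin Q$. By density, there is $Z\in\mathcal Z_t\cap\mathcal O$ with $m\in Z$. By $(**)$, the dialogue $D_m(\dai,e_m^\infty)$ succeeds, so it is finite. By (b), there is a finite $N>m$ such that $D_m(\dai,e_m^N)$ is the same dialogue.

By density again, there is $Z'\in\mathcal Z_t$ which agrees with $Z$ below $N$, except that $m\notin Z'$. Then $\Omega\Vdash\Out(m,Z')$, and $e_m^N$ realizes both $\Ag(m,Z,Z')$ and $\Ag(m,Z',Z)$. Hence $D_m(\Omega,e_m^N)$ succeeds. It cannot query $\Omega$, so it coincides with $D_m(\dai,e_m^N)$, which is $D_m(\dai,e_m^\infty)$. Thus $m\in Y$.

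If $Y$ were disjoint from $Q$, it would differ from $\NN\setminus Q$ by a finite set. Then $Q$ and its complement would both be recursively enumerable in a member of $\T$, and we would have $Q\in\T$. Therefore $Y\cap Q\ne\emptyset$.

Finally, $Q\subseteq Z_0$. By $(**)$, for each $m\in Q$, the run of $D_m(x,e_m^\infty)$ either succeeds or reaches a query to $x$. So $\kappa\star\gamma\cdot t\cdot\pi$ goes through the enumeration of $Q$ until it meets an element of $Y$, and then it succeeds.\cqfd

\subsection*{End of the proof of theorem~\ref{noultra}}

Let $\Phi_{\mathcal U}(Z)$ be the formula
\[\{k\in\omega;\ o_Z\cap k\text{ has an even number of elements}\}\in\mathcal U.\]
Adding one integer to $o_Z$ replaces the set in braces by its complement, up to a finite set. Therefore, in $\N$, a non-principal ultrafilter $\mathcal U$ satisfies both $\Par[\Phi_{\mathcal U}]$ and $\Par[\neg\Phi_{\mathcal U}]$.

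Now fix any value of the parameter $\mathcal U$. Since $\T$ is countable, so is $\Lambda$. By the Baire category theorem, which needs no choice in the Cantor space, some $Z_0\in\mathcal C$ satisfies the hypothesis of lemma~\ref{parity} for both $\Phi_{\mathcal U}$ and $\neg\Phi_{\mathcal U}$. If $\gamma\Vdash\Par[\Phi_{\mathcal U}]$ and $\gamma'\Vdash\Par[\neg\Phi_{\mathcal U}]$, then $\kappa\gamma\Vdash\neg\Phi_{\mathcal U}(Z_0)$, and $(\kappa\gamma')(\kappa\gamma)\Vdash\bot$. Hence
\[\lambda\gamma\lambda\gamma'(\kappa\gamma')(\kappa\gamma)\Vdash\forall\mathcal U(\Par[\Phi_{\mathcal U}],\Par[\neg\Phi_{\mathcal U}]\to\bot).\]
By theorem~\ref{zf}(i), $\neg$AU is realized by a combination of $\kappa$ and quasi-proofs. This term is pure, and it is a quasi-proof if $\kappa$ is. A quasi-proof for AU would thus give a pure realizer of $\bot$.\cqfd

\section*{Well ordering $\RR$}

\begin{theorem}
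Suppose that $\M$ satisfies ZFC, and let $\T$ be a countable Turing ideal. The following are equivalent:\\
i)~$\T$ is closed under the jump;\\
ii)~every sentence of set theory true in $\M$ is realized in $\AT$;\\
iii)~the axiom of choice is realized in $\AT$;\\
iv)~the existence of a well ordering of $\RR$ is realized in $\AT$;\\
v)~the existence of a non-principal ultrafilter on $\NN$ is realized in $\AT$.\\
The least ideal with these properties is that of the arithmetical sets.
\end{theorem}
Theorem~\ref{true} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. The next two implications hold because the theorems of ZF are realized. Theorem~\ref{noultra} gives (v)$\Rightarrow$(i).\cqfd

\subsection*{Programs obtained from proofs}

Let $F_1,\ldots,F_k$ be sentences true in $\M$; no choice is assumed here, so one of them may be the axiom of determinacy. Let $t$ be the term extracted from a proof of $F_1,\ldots,F_k\to G$ in ZF. Then $\zeta=t\,\theta_{F_1}\ldots\theta_{F_k}$ realizes $G$ in $\AT$, for every ideal $\T$ closed under the jump. The proof is not relativized or otherwise transformed, and each axiom has its own program. This is the modularity asked for in \cite{K1}.

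Suppose that $G$ is $\forall m\ent\neg\forall n\ent(f(m,n)\ne0)$, with $f$ recursive. Let $\beta_m$ be the term which, on the stack $\nu\cdot\pi$, reads $n=\nu(0)$, succeeds if $f(m,n)=0$, and hangs otherwise. Then $\beta_m\Vdash\forall n\ent(f(m,n)\ne0)$, so the dialogue
\[\zeta\star\nu_m\cdot\beta_m\cdot\Omega\]
succeeds. It involves only partial recursive functions, and it can succeed only through $\beta_m$. It is therefore a deterministic computation, without any oracle, of an integer $n$ such that $f(m,n)=0$.

\end{document}
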